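# Optimal Two-Way Selection for Weighted Online Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study edge-weighted online bipartite matching with free disposal when every online vertex has at most two neighbors. We show that the optimal randomized competitive ratio is exactly $\eta=0.71777\ldots$ on three classes of such inputs: forests with arbitrary weights, instances with an optimal matching that covers the online side, and arbitrary graphs in which the weights at each offline vertex never increase. The last class contains vertex-weighted matching. The same constant is optimal without weights, so weights cost nothing on these classes.

The proof uses a two-way selection rule whose bias varies continuously. A single inequality, combined with a flow argument, lets the rule meet its guarantee at all weight levels at once.

These results fall short of deciding whether $1-1/e$ is attainable for unrestricted degrees, and they do not improve the best ratio known there.

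## 1 Introduction

Karp, Vazirani and Vazirani [KVV90] proved that the optimal competitive ratio of online bipartite matching is $1-1/e$. Aggarwal et al. [AGKM11] showed that weights on the offline vertices do not change it. It is a long-standing question whether the same holds for edge weights under free disposal [FKM+09].

Fahrbach et al. [FHTZ20] were the first to beat $1/2$ with edge weights. Their tool was *online correlated selection* (OCS), a subroutine that repeatedly picks one of two offline vertices. Blanc and Charikar [BC21] reached $0.5368$ with a multiway version. The best ratio we know of is $0.6$, due to Farhadi and Hajiaghayi [FH26].

We ask whether weights matter when each arrival has only two choices. Without weights, Bhangale, Chakraborty and Harsha [BCH25] showed that the optimal ratio in this setting is

$$\eta:=1-\sum_{t\ge1}2^{\,1-t-2^t}=0.71777\ldots$$

This is below the ratio $3/4$ of the fractional problem [BJN07]. A tight result therefore has to account exactly for the loss in rounding.

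**Theorem 1.** *Suppose that every online vertex has at most two neighbors. On each of the following classes, the optimal randomized competitive ratio of edge-weighted matching with free disposal is $\eta$.*

- *(a) The graph is a forest, and the weights are arbitrary.*
- *(b) Some maximum-weight matching covers every online vertex, and the weights are otherwise arbitrary.*
- *(c) The graph is arbitrary, and the weights of the edges at each offline vertex are nonincreasing in order of arrival.*

Part (c) settles vertex-weighted matching with two choices on all graphs. Parts (a) and (b) allow the weights to rise and fall without limit, so disposal is essential there. We do not know whether $\eta$ is attainable on two-choice instances outside these classes.

### 1.1 Related work

The surveys [Meh13, HTW24] cover online matching broadly. With large capacities, the edge-weighted problem has ratio $1-1/e$ [FKM+09]. For AdWords with general bids, Panigrahi and Zhang [PZ26] showed that $1-1/e$ cannot be attained. Our dual variables are indexed by weight levels, as in Devanur et al. [DHKMY16] and in [FHTZ20, BC21]. Section 5 discusses the closest work.

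### 1.2 Problem definition: edge-weighted matching with two choices

The offline vertices $L$ are known in advance. The online vertices $j\in R$ arrive one at a time and reveal their edges, which have weights $w_{ij}>0$. The algorithm must immediately assign $j$ to a neighbor or discard it. The input is fixed independently of the algorithm's coins.

The *value* $\mathbf V_i$ of an offline vertex is the largest weight assigned to it so far, or $0$ if there is none. An algorithm is $\Gamma$-competitive if at the end $\mathbb E\sum_i\mathbf V_i\ge\Gamma\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the maximum weight of a matching.

We ignore isolated online vertices. Each online vertex of degree one receives a private dummy neighbor, joined to it by an edge of weight $0$. Every round then has exactly two distinct candidates. Assigning an arrival to its dummy means discarding it.

## 2 Biased two-way selection: motivation and application

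Following [BC21], we split the algorithm into a deterministic component and a randomized one. When $j$ arrives with neighbors $i$ and $k$, the deterministic component chooses *biases* $p_i,p_k\ge0$ with $p_i+p_k=1$. They depend only on the input seen so far. A randomized *selector* then picks the winner.

There are two differences from an OCS. Our selector may inspect the values $\mathbf V_i$ and $\mathbf V_k$. Also, a bias is not a winning probability: it fixes a guarantee that the selector owes to that vertex.

### 2.1 What should a selector guarantee?

Suppose that two vertices are independently unmatched, each with probability $u$. A symmetric round can lower both probabilities to $u^2/2$. Now let a vertex play such rounds repeatedly, leaving for good with probability $1/2$ after each one. It leaves unmatched with probability

$$\ell(u):=\sum_{t\ge1}2^{1-t}\Big(\frac u2\Big)^{2^t}=\frac{u^2}{4}+\frac{u^4}{32}+\frac{u^8}{1024}+\cdots$$

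Put $r(u):=u-\ell(u)$, so that $\eta=r(1)$.

If the vertex instead leaves after the current round with probability $p$, we ask that the round keep its expected loss at $\ell(u)$. For $p,u\in[0,1]$, define $H_p(u)$ to be the unique $s\in[0,u]$ with $ps+(1-p)\ell(s)=\ell(u)$. Equivalently,

$$\ell(u)-\ell\big(H_p(u)\big)=p\cdot r\big(H_p(u)\big).\tag{1}$$

For example, $H_0(u)=u$, $H_{1/2}(u)=u^2/2$ and $H_1(u)=\ell(u)$.

**Definition 2 (Sound selector).** For each $i\in L$ and each level $w>0$, start with $u_i(w)=1$. When a neighbor $j$ of $i$ arrives, update

$$u_i(w)\leftarrow H_{p_i}\big(u_i(w)\big)\qquad\text{for all }0<w\le w_{ij},\tag{2}$$

and leave the higher levels unchanged. A selector is *sound* if $\Pr[\mathbf V_i<w]\le u_i(w)$ for all $i$ and $w$ after every round.

**Theorem 3.** *If a class of inputs has a selector that is sound for every deterministic sequence of biases, then it has an $\eta$-competitive algorithm.*

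### 2.2 Negative result

The matching upper bound needs no weights. It is known from [BCH25], and we include a proof to show that the hard instances lie in all three of our classes.

**Lemma 4.** *No randomized algorithm has a ratio above $\eta$ on unweighted trees that have a perfect matching and online degrees at most two.*

## 3 Constructing a sound selector: overview

Suppose that the two candidates independently need the arrival, with probabilities $u$ and $v$. Both need it with probability $uv$, and then one of them must lose. Soundness allows them losses of $H_p(u)$ and $H_{1-p}(v)$. Our main lemma says that these allowances always suffice.

**Lemma 5 (Product inequality).** *For all $u,v,p\in[0,1]$,*

$$H_p(u)+H_{1-p}(v)\ge uv.$$

Equality holds whenever $p=1/2$ and $u=v$.

With edge weights, each candidate has one requirement per level, and one decision must meet them all. We express these requirements as a flow problem. Its cut conditions reduce to Lemma 5, applied to one level of each candidate.

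**Lemma 6 (All levels at once).** *Let $\mathbf X,\mathbf Y$ be independent random variables with finite supports, and let $p\in[0,1]$. There is a randomized rule that sees $(\mathbf X,\mathbf Y)$ and names exactly one of them the loser, such that for every $w$,*

$$\begin{aligned}
\Pr[\mathbf X<w\text{ and }\mathbf X\text{ loses}]&\le H_p\big(\Pr[\mathbf X<w]\big),\\
\Pr[\mathbf Y<w\text{ and }\mathbf Y\text{ loses}]&\le H_{1-p}\big(\Pr[\mathbf Y<w]\big).
\end{aligned}$$

In a forest the two candidates have independent values, so Lemma 6 gives a sound selector. With nonincreasing weights the values may be dependent, and we use a negative correlation property in place of independence.

## 4 Organization of the remainder of this paper

Section 5 compares our results with earlier ones, and Section 6 collects elementary facts about $\ell$. Section 7 reduces matching to sound selection. Section 8 proves Lemma 6, builds the selectors, and gives the three algorithms of Theorem 1. Section 9 proves the product inequality, and Section 10 proves Lemma 4.

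## 5 Comparison to the closest work

### 5.1 Two choices without weights

Gao et al. [GHH+21] introduced the *semi-OCS*, which only bounds the probability that a vertex is never selected. They proved that the best bound after $t$ appearances is $2^{1-2^t}$. This is $H_{1/2}$ applied $t$ times to $1$. The algorithm of [BCH25] also uses only symmetric rounds.

The induction in Section 8.3 is a biased version of the set-wise induction used for such symmetric rules. What we add is the family $H_p$, the product inequality that makes unequal weights free, and the extension to all levels at once.

### 5.2 Selection with edge weights

A $\gamma$-OCS misses a vertex in two consecutive appearances with probability at most $(1-\gamma)/4$. Blanc and Charikar showed that $\gamma\le1/3$, and Gao et al. improved this to $\gamma\le1/4$. With equal biases, a sound selector leaves a level uncovered after two rounds at or above it with probability at most $1/8$. This does not conflict with those bounds, which concern arbitrary sequences of pairs. The three-round example of [BC21], for instance, contains a cycle.

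Huang et al. [HPYZ26] obtain $0.556$ using correlated exponential clocks. Their result, like those of [BC21, FH26], holds for all degrees and all graphs. Ours is narrower in scope, but it is tight.

## 6 Preliminaries

Random variables are written in boldface. Put $m(s):=(s+\ell(s))/2$. Shifting the index in the series for $\ell$ gives

$$\ell(u)=m(u^2/2).\tag{3}$$

The series has nonnegative coefficients, so $\ell$ and $m$ are convex and strictly increasing on $[0,1]$. Differentiating term by term, we get for $u\in[0,1]$

$$\ell'(u)=\sum_{t\ge1}\Big(\frac u2\Big)^{2^t-1}\le\frac{u/2}{1-u^2/4}\le\frac{2u}3,\qquad
\ell''(u)\le\frac12+\frac38+\frac7{128}+\frac{15}{2^{15}}+\cdots<1.\tag{4}$$

Hence $r$ is increasing, and $u-u^2/3\le r(u)\le u$.

The map $s\mapsto ps+(1-p)\ell(s)$ is strictly increasing and is jointly continuous in $(p,s)$. It vanishes at $0$ and is at least $\ell(u)$ at $s=u$. Therefore $H_p(u)$ is well defined, continuous in $p$, increasing in $u$, and positive when $u>0$.

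## 7 From sound selection to matching

This section proves Theorem 3.

### 7.1 Primal dual formulation

We maintain

$$P:=\sum_{i\in L}\int_0^\infty\big(1-u_i(w)\big)\,dw,\qquad
\alpha_i:=\int_0^\infty\big(\eta-r(u_i(w))\big)\,dw.\tag{5}$$

The integrands are nonnegative step functions that vanish above the largest weight seen. Both quantities start at $0$ and never decrease. Soundness gives $\mathbb E\sum_i\mathbf V_i\ge P$. Since $(1-u)-(\eta-r(u))=\ell(1)-\ell(u)$, we have

$$P-\sum_i\alpha_i=\sum_i\int_0^\infty\big(\ell(1)-\ell(u_i(w))\big)\,dw.\tag{6}$$

### 7.2 Determining the biases

Let $j$ arrive with neighbors $i$ and $k$. In terms of the functions before the round, define

$$D_i(p):=\int_0^{w_{ij}}r\big(H_p(u_i(w))\big)\,dw,$$

and define $D_k$ in the same way. Consider the continuous function $f(p):=D_i(p)-D_k(1-p)$.

- If $f(0)\le0$, take $p_i=0$.
- Otherwise, if $f(1)\ge0$, take $p_i=1$.
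- Otherwise, let $p_i$ be a zero of $f$.

Put $p_k=1-p_i$ and $\beta_j:=\max\{D_i(p_i),D_k(p_k)\}$. In every case, a vertex with positive bias attains this maximum. Thus

$$\beta_j=p_iD_i(p_i)+p_kD_k(p_k).\tag{7}$$

The algorithm performs the update (2), passes the biases to the selector, and assigns $j$ to the winner.

### 7.3 Dual feasibility and the objective

**Lemma 7.** *The round increases $P-\sum_{h\in L}\alpha_h$ by exactly $\beta_j$. Afterwards, $\alpha_h+\beta_j\ge\eta w_{hj}$ for both $h\in\{i,k\}$.*

*Proof.* By (1), the right side of (6) increases by $p_iD_i(p_i)+p_kD_k(p_k)$, which equals $\beta_j$ by (7). For the second claim, keep only the levels up to $w_{hj}$ in (5). This gives

$$\alpha_h\ge\eta w_{hj}-D_h(p_h)\ge\eta w_{hj}-\beta_j.\qquad\square$$

*Proof of Theorem 3.* Let $M$ be an optimal matching. All dual variables are nonnegative, and no $\alpha_i$ ever decreases. By Lemma 7, at the end

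$$\mathbb E\sum_i\mathbf V_i\ \ge\ P\ =\ \sum_i\alpha_i+\sum_j\beta_j\ \ge\sum_{(i,j)\in M}(\alpha_i+\beta_j)\ \ge\ \eta\cdot\mathrm{OPT}.\qquad\square$$

## 8 From the product inequality to selectors

### 8.1 Proof of Lemma 6

Let the supports be $x_1<\dots<x_n$ and $y_1<\dots<y_{n'}$. Build a network with a source, a sink, a node for each *cell* $(a,b)\in[n]\times[n']$, and nodes $A_1,\dots,A_n$ and $B_1,\dots,B_{n'}$. Its arcs are as follows.

1. The source has an arc to each cell $(a,b)$, of capacity $\Pr[\mathbf X=x_a]\Pr[\mathbf Y=y_b]$.
2. The cell $(a,b)$ has arcs of infinite capacity to $A_a$ and to $B_b$.
3. There is a path $A_1\to\dots\to A_n\to\text{sink}$. The arc leaving $A_a$ has capacity $H_p(\Pr[\mathbf X\le x_a])$.
4. There is a path $B_1\to\dots\to B_{n'}\to\text{sink}$. The arc leaving $B_b$ has capacity $H_{1-p}(\Pr[\mathbf Y\le y_b])$.

We claim that every cut has capacity at least $1$. Take a cut of finite capacity, and let $C$ be the set of cells on its source side. If $C$ is empty, the source arcs already contribute $1$.

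Otherwise, let $a^*$ and $b^*$ be the largest first and second coordinates occurring in $C$. Put $u=\Pr[\mathbf X\le x_{a^*}]$ and $v=\Pr[\mathbf Y\le y_{b^*}]$. The cells in $C$ have total probability at most $uv$, so the source arcs contribute at least $1-uv$.

The nodes $A_{a^*}$ and $B_{b^*}$ lie on the source side. The cut therefore contains an arc on the path from each of them to the sink. Capacities increase along both paths, so these two arcs contribute at least $H_p(u)+H_{1-p}(v)$. By Lemma 5 this is at least $uv$, which proves the claim.

By the max-flow min-cut theorem, some flow saturates all the source arcs. On seeing $(x_a,y_b)$, name $\mathbf X$ the loser with probability equal to the fraction of that cell's flow that goes to $A_a$. Otherwise name $\mathbf Y$ the loser.

Now $\Pr[\mathbf X\le x_a\text{ and }\mathbf X\text{ loses}]$ is exactly the flow on the arc leaving $A_a$, and so it is at most that arc's capacity. The same holds for $\mathbf Y$. Each event $\{\mathbf X<w\}$ is either empty or of the form $\{\mathbf X\le x_a\}$, and likewise for $\mathbf Y$. The lemma follows. $\square$

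### 8.2 Arbitrary weights: parts (a) and (b)

Call a round *closing* if its two neighbors are already connected through earlier non-closing rounds. Call the other rounds *ordinary*. The ordinary rounds form a forest. One algorithm serves both parts.

> **On the arrival of $j$, with neighbors $i$ and $k$:**
>
> 1. **Ordinary round.** Choose the biases as in Section 7.2 and perform (2). Apply Lemma 6 to $(\mathbf V_i,\mathbf V_k)$ with $p=p_i$. Assign $j$ to the vertex that does not lose.
> 2. **Closing round.** Assign $j$ to a neighbor $h$ that maximizes $\int_0^{w_{hj}}u_h(w)\,dw$, breaking ties deterministically. Set $u_h(w)\leftarrow0$ for all $w\le w_{hj}$.

Each ordinary round uses fresh coins, and closing rounds use none. The rule applied in a round is determined by the input alone. Thus $\mathbf V_i$ depends only on the coins of ordinary rounds in the current tree of $i$. The two values in an ordinary round are therefore independent, as Lemma 6 requires.

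The algorithm can keep track of the law of each $\mathbf V_i$. It is supported on $0$ and the weights seen at $i$, and it is updated from the two old laws and the flow.

The bound $\Pr[\mathbf V_i<w]\le u_i(w)$ holds by induction. Closing rounds clearly preserve it. In an ordinary round, nothing changes at levels above $w_{ij}$. For $w\le w_{ij}$, the new value is below $w$ exactly when the old value is below $w$ and $i$ loses. By Lemma 6 and the monotonicity of $H_{p_i}$, this has probability at most $H_{p_i}(u_i(w))$.

*Proof of the lower bound in Theorem 1(a).* A forest has no closing rounds, so Theorem 3 applies. $\square$

*Proof of the lower bound in Theorem 1(b).* Let $M$ be an optimal matching that covers $R$. We adjust the dual variables as follows.

- Let $\alpha_i$ be the total increase, over ordinary rounds only, of the integral that defines it in (5).
- In a closing round $j$, let $\beta_j$ be the entire increase of $P$.

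Then $P=\sum_i\alpha_i+\sum_j\beta_j$ still holds, and all terms are nonnegative. It suffices to show that $\alpha_i+\beta_j\ge\eta w_{ij}$ for each $(i,j)\in M$.

First we show that no closing round $j'<j$ is adjacent to $i$. Suppose that one is. Just before $j'$, let the tree containing its two neighbors have $n$ offline vertices, counting dummies. Every online vertex has degree two, so this tree has $n-1$ online vertices. Together with $j'$, these are $n$ online vertices whose neighbors all lie among the same $n$ offline vertices. Since $M$ covers them, it matches $i$ to one of them. This contradicts $(i,j)\in M$.

Hence formula (5) for $\alpha_i$ is valid when $j$ arrives. If $j$ is ordinary, the proof of Lemma 7 gives the required inequality. If $j$ is closing, then in terms of the functions before the round,

$$\beta_j\ge\int_0^{w_{ij}}u_i(w)\,dw\ge\int_0^{w_{ij}}r(u_i(w))\,dw\ge\eta w_{ij}-\alpha_i.\qquad\square$$

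### 8.3 Arbitrary graphs: part (c)

Call an offline vertex *free* if it has not yet won a round. Maintain a number $q_i>0$ for each offline vertex, initially $1$.

> **On the arrival of $j$, with neighbors $i,k$ and biases $p_i,p_k$:**
>
> 1. Put $s=H_{p_i}(q_i)$ and $t=H_{p_k}(q_k)$.
> 2. If exactly one neighbor is free, it wins. Otherwise $i$ loses with probability $s/(s+t)$, and $k$ loses with the remaining probability.
> 3. Set $q_i\leftarrow s$ and $q_k\leftarrow t$.

**Lemma 8.** *At all times, every set $S\subseteq L$ satisfies*

$$\Pr[\text{all of }S\text{ are free}]\le\prod_{h\in S}q_h.$$

*Proof.* We use induction over the rounds. If $S$ contains neither neighbor, nothing changes. If it contains both, the probability after the round is $0$.

Suppose that $i\in S$ and $k\notin S$; the remaining case is symmetric. For all of $S$ to remain free, all of $S\cup\{k\}$ must be free before the round, and $i$ must lose the coin toss. In terms of the old numbers, the probability is at most

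$$\frac{s}{s+t}\,q_iq_k\prod_{h\in S\setminus\{i\}}q_h\ \le\ s\prod_{h\in S\setminus\{i\}}q_h,$$

because $s+t\ge q_iq_k$ by Lemma 5. $\square$

*Proof of the lower bound in Theorem 1(c).* Consider a round $j$ adjacent to $i$ and a level $w\le w_{ij}$. Every edge seen so far at $i$ has weight at least $w$. Hence $u_i(w)=q_i$, and $\mathbf V_i<w$ exactly when $i$ is free. Lemma 8 with $S=\{i\}$ gives soundness at this level.

At levels above $w_{ij}$, neither $u_i(w)$ nor the event $\{\mathbf V_i<w\}$ changes. The selector is therefore sound, and Theorem 3 applies. $\square$

## 9 Proof of the product inequality

For $s\in(0,1]$, define

$$\psi(s):=\frac{m'(s)}{r(s)}=\frac{1+\ell'(s)}{2\,r(s)}.$$

**Lemma 9.** *If $0<s\le t$ and $s+t\le1$, then $\psi(s)\ge\psi(t)$ and $s^2\psi(s)\le t^2\psi(t)$.*

*Proof.* We have $s^2\psi(s)=s\,m'(s)/(1-\ell(s)/s)$. The numerator is increasing, and the denominator is positive and decreasing. This proves the second claim.

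The derivative $\psi'$ has the sign of $\ell''r-(1-\ell'^2)$. On $(0,3/4]$, the bounds (4) give $\ell''r<3/4$ and $1-\ell'^2\ge3/4$. So $\psi$ is decreasing there, which proves the first claim when $t\le3/4$.

If $t>3/4$, then $s<1/4$, and so $\psi(s)\ge1/(2s)>2$. On the other hand, $m'(t)\le5/6$ and $r(t)\ge r(3/4)\ge9/16$. Hence $\psi(t)\le40/27<2$. $\square$

**Lemma 10.** *Let $u,v\in(0,1]$, and let $s,t>0$ satisfy $s+t=uv$. Then*

$$\frac{\ell(u)-\ell(s)}{r(s)}+\frac{\ell(v)-\ell(t)}{r(t)}\ge1.$$

*Proof.* Put $a=u^2/2$ and $b=v^2/2$, so that $2\sqrt{ab}=s+t$. We have $\ell(u)=m(a)$ by (3), and $\ell(s)=m(s)-r(s)/2$ by definition. Convexity of $m$ gives

$$\frac{\ell(u)-\ell(s)}{r(s)}=\frac12+\frac{m(a)-m(s)}{r(s)}\ge\frac12+\psi(s)(a-s).$$

The same bound holds with $(v,b,t)$ in place of $(u,a,s)$. By the AM–GM inequality,

$$\begin{aligned}
\psi(s)(a-s)+\psi(t)(b-t)
&\ge\sqrt{\psi(s)\psi(t)}\,(s+t)-s\psi(s)-t\psi(t)\\
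&=\Big(\sqrt{\psi(s)}-\sqrt{\psi(t)}\Big)\Big(t\sqrt{\psi(t)}-s\sqrt{\psi(s)}\Big).
\end{aligned}$$

By symmetry we may assume $s\le t$. Both factors are then nonnegative by Lemma 9. $\square$

*Proof of Lemma 5.* Suppose that $H_p(u)+H_{1-p}(v)<uv$. Then $u,v>0$, and we can choose $s>H_p(u)$ and $t>H_{1-p}(v)$ with $s+t=uv$. The maps that define $H_p$ and $H_{1-p}$ are strictly increasing, so

$$\ell(s)+p\,r(s)>\ell(u)\qquad\text{and}\qquad\ell(t)+(1-p)\,r(t)>\ell(v).$$

The two fractions in Lemma 10 are therefore strictly less than $p$ and $1-p$ respectively. Their sum is below $1$, a contradiction. $\square$

## 10 Proof of Lemma 4

We use a knockout tournament, in the manner of [GHH+21, BCH25]. Start with $2^n$ offline vertices. In each stage $t=1,\dots,n$, pair up the remaining vertices according to a fixed bracket. For each pair, an online vertex adjacent to both arrives. A fresh fair coin then decides which of the two advances. After the last stage, the champion receives a private online neighbor.

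The graph is a tree. Match each tournament arrival to the vertex it eliminates, and the last arrival to the champion. This is a perfect matching, so $\mathrm{OPT}=2^n$.

Fix a deterministic algorithm. In each pair, *mark* a vertex that does not receive the arrival, using a fixed rule if the arrival is discarded. Let the pair's bit be $1$ if the marked vertex advances. Each coin is tossed after the corresponding mark is placed, so these bits are independent and uniform.

If all the bits in a sub-bracket are $1$, then the vertex emerging from it was marked in each of its rounds, and so it is unmatched. A pair in stage $t$ has $2^t-2$ pairs below it. With probability $2^{1-2^t}$, all their bits are $1$ and its own bit is $0$. In that case it eliminates an unmatched vertex, which never has another neighbor.

There are $2^{n-t}$ pairs in stage $t$. The expected size of the algorithm's matching is therefore at most

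$$2^n\Big(1-\sum_{t=1}^n2^{\,1-t-2^t}\Big).$$

By averaging, every randomized algorithm has an instance in the support on which the same bound holds. Letting $n\to\infty$ proves Lemma 4. These instances belong to each of the classes (a), (b) and (c), which completes the proof of Theorem 1. $\square$
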